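\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem}
\usepackage[centering,vscale=0.72,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\sT}{\mathsf T}
\newcommand{\sA}{\mathsf A}
\newcommand{\bcM}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
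\newcommand{\ev}{\mathrm{ev}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Naive tangency conditions beyond local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janda and Yu expressed naive tangency conditions along a local complete intersection through descendent classes.
We extend their theory to all subschemes that are locally in the linkage class of a complete intersection.
The jet schemes of such a subscheme carry canonical virtual classes, and the associated descendent insertions change under a link by an explicit binomial transform.
We give closed formulas for every Cohen--Macaulay subscheme of codimension two and every Gorenstein subscheme of codimension three.
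In particular, on a threefold the theory applies to all subvarieties.
Both bounds on the codimension are optimal: beyond them, no deformation invariant extension exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many questions of enumerative geometry ask for the curves in a smooth projective variety $X$ that have contact of order $m$ with a subvariety $Z$.
At a marked point of the curve, this means that the $(m-1)$-jet of the map lies in the jet scheme $J^{m-1}Z\subset J^{m-1}X$.
If $Z$ has codimension $r$, one expects $mr$ conditions.
The jet schemes of a singular variety are often too large, so a virtual class is needed.

Janda and Yu \cite{JY} supplied this class when the inclusion $\iota\colon Z\hookrightarrow X$ is a local complete intersection (lci), and defined Gromov--Witten invariants with naive tangencies $\langle m_1Z_1,\dots,m_nZ_n\rangle^X_{g,\beta}$.
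For a vector bundle $F$ of rank $r$, put
\[ e_k(F)=\sum_{j=0}^r (kz)^{r-j}c_j(F). \]
Their main theorem \cite[Theorem~1.1]{JY} identifies tangency of order $m$ along $Z$ with the descendent insertion
\begin{equation}\label{eq:JY}
 \sT_m(Z)=\iota_*\prod_{k=1}^{m-1}e_k(N_{Z/X})\ \in A^*(X)[z],
\end{equation}
where $z$ stands for the cotangent line class.
For hypersurfaces, this product already occurs in Gathmann's work \cite{Ga}.
The relative and logarithmic approaches to tangency have also been reduced to absolute Gromov--Witten theory \cite{MP,MR}, but they concern normal crossings divisors.
We know of no earlier weakening of the lci hypothesis in \eqref{eq:JY}.

That hypothesis enters twice.
Without it there is no normal bundle to put in the formula.
Moreover, the cotangent complex of $Z$ is then unbounded \cite{Av}, so the derived jet scheme gives no perfect obstruction theory.
Three coordinate axes in $\PP^3$ are already out of reach.

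\medskip

In this paper we replace obstruction theory by linkage.
A subscheme is \emph{locally licci} if its ideal at each point is in the linkage class of a complete intersection.
Besides lci subschemes, this includes all Cohen--Macaulay subschemes of codimension two \cite{PS} and all Gorenstein subschemes of codimension three \cite{Wa}.

\begin{theorem}[see Theorem~\ref{thm:class} and Corollary~\ref{cor:properties}]\label{intro:class}
For locally licci subschemes $Z$ of codimension $r$ in smooth varieties, there is a unique system of $\Gm$-equivariant classes $[J^{m-1}Z]^\vir$ on $J^{m-1}Z$, of codimension $mr$ in $J^{m-1}X$, which gives the fundamental class for smooth $Z$ and commutes with pullbacks that preserve the codimension.
It extends the virtual class of \cite{JY}.
The resulting Gromov--Witten invariants with naive tangencies are defined in every genus, and are constant in flat families of locally licci subschemes.
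\end{theorem}

We keep the notation $\sT_m(Z)\in A^*(X)[z]$ for the corresponding descendent insertion, and set $\sT_0=1$.
It obeys the following law.

\begin{theorem}[see Theorem~\ref{thm:link}]\label{intro:link}
If locally licci subschemes $Z$ and $Z'$ are linked by a regular section of a vector bundle $F$, then
\[ \sT_m(Z')=\sum_{a=0}^m(-1)^a\binom ma\,\sT_a(Z)\prod_{k=a}^{m-1}e_k(F). \]
\end{theorem}

For $m=1$ this is the relation $[Z]+[Z']=c_r(F)$.
Iterating it gives an explicit formula, in any codimension, whenever a chain of such links joins $Z$ to an lci subscheme (Corollary~\ref{cor:chain}).
In low codimension, no chain is needed.

\begin{theorem}[see Theorem~\ref{thm:closed}]\label{intro:closed}
Let $Z\subset X$ be Cohen--Macaulay of codimension two, and put $R(u)=\sum_{j\ge0}c_j(\cI_Z)u^{1-j}$.
Then $\sT_m(Z)$ is the coefficient of $(u_1\cdots u_m)^{-1}$ in
\[ \prod_{i=1}^m R(u_i)\prod_{i<j}\frac{u_j-u_i}{u_j-u_i-z},
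 \qquad |z|\ll|u_1|\ll\dots\ll|u_m|. \]
A similar formula, \eqref{eq:three}, holds for every Gorenstein subscheme of codimension three.
\end{theorem}

Reduced curves are Cohen--Macaulay.
Thus, when $\dim X\le3$, the main theorem of \cite{JY} extends to every subvariety, however singular.
One would like to drop the hypothesis on $Z$ in all dimensions.
This cannot be done without losing deformation invariance, and the two bounds in Theorem~\ref{intro:closed} are exactly right.

\begin{theorem}[see Theorem~\ref{thm:sharp}]
In every codimension $r\ge3$ there is a normal Cohen--Macaulay subvariety of a projective space with two embedded smoothings whose naive tangency invariants differ.
For $r\ge4$ there is a Gorenstein one.
\end{theorem}

We do not claim that locally licci subschemes form the largest class on which the theory exists.
Nor do we have a closed formula for every one of them.
Outside the cases above and the case of curves (Proposition~\ref{prop:curves}), we only express $\sT_m(Z)$ as the class of the actual jet scheme of an iterated generic link (Remark~\ref{rem:even}).

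\medskip

The proofs run as follows.
In Section~\ref{sec:generic} we single out subschemes with few jets over their singular locus, for which the virtual class must be the fundamental class.
Generic links preserve this property.
This is a jet-theoretic variant of results of Niu \cite{Ni1,Ni2}.
In Section~\ref{sec:class} we deform a locally licci subscheme to one of this kind, after a base change that does not affect the relevant Chow groups, and we show that the choice of deformation is immaterial.
The use of generic links to deform a chain of links is due to Huneke and Ulrich \cite{HU}, and the comparison of two deformations is modelled on Herzog's work \cite{He}.

The formulas are proved in Section~\ref{sec:formulas}.
There we use jets of generic determinantal and Pfaffian varieties, whose components were studied in \cite{KS,Do,DS}.
We compute their classes by elementary modifications.
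The difference operators that arise are of the kind familiar from Coulomb branches \cite{BFN}, and we write the outcome as an iterated residue in the manner of \cite{BS}.
Section~\ref{sec:examples} contains examples and the counterexamples.

\section{Review of jet schemes and linkage}\label{sec:review}

We work over $\bbC$, with rational Chow groups \cite{Fu} and their equivariant versions \cite{EG}.
Ambient varieties are smooth and quasi-projective.
We fix $r\ge1$.
Codimension $r$ always means pure codimension $r$, and the empty subscheme is allowed.

The jet scheme $J^{m-1}Z$ parametrizes the morphisms $\Spec\bbC[t]/(t^m)\to Z$.
The image of the closed point is the \emph{centre} of the jet.
For smooth $X$, the projection $J^{m-1}X\to X$ is a tower of affine bundles.
The group $\Gm$ acts by rescaling $t$, and
\[ A^*_{\Gm}(J^{m-1}X)=A^*(X)[z]. \]
We normalize $z$ so that the coefficient of $t^k$ in a function on $X$ is a section of an equivariant line bundle of class $kz$.
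For any closed subscheme $Z\subset X$, put
\[ \sA_m(Z)=A^{\Gm}_{m(\dim X-r)}(J^{m-1}Z). \]
This group does not change when we remove an invariant closed subset of codimension greater than $mr$ in $J^{m-1}X$.
If $J^{m-1}Z$ has codimension at least $mr$, it is freely generated by the components of codimension $mr$.

A morphism $g\colon X'\to X$ induces a morphism between the smooth varieties $J^{m-1}X'$ and $J^{m-1}X$.
The preimage of $J^{m-1}Z$ is $J^{m-1}(g^{-1}Z)$, so there is a functorial refined pullback $g^!\colon\sA_m(Z)\to\sA_m(g^{-1}Z)$.

Let $Z$ be Cohen--Macaulay of codimension $r$.
We call $g$ \emph{admissible} for $Z$ if $g^{-1}Z$ has codimension $r$.
In that case a local free resolution of $\cO_Z$ of length $r$ pulls back to a resolution, by the acyclicity criterion.
Hence $g$ is Tor-independent of $Z$, and $g^{-1}Z$ is Cohen--Macaulay.

Let $\sigma$ be a regular section of a vector bundle of rank $r$, with zero scheme $V\supset Z$.
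The \emph{link} of $Z$ by $\sigma$ is the subscheme $Z'$ with ideal $\cI_V:\cI_Z$.
By \cite{PS}, it is Cohen--Macaulay of codimension $r$, and its link by $\sigma$ is $Z$.
We call the link \emph{free} if the vector bundle is trivial.
A complete intersection is linked to the empty scheme by its own equations.
So $Z$ is locally licci precisely when, near each point, a chain of free links joins it to the empty scheme.
This property is preserved by links and by smooth pullback.

\begin{lemma}\label{lem:basechange}
If $g$ is admissible for $V$, then $g^{-1}Z'$ is the link of $g^{-1}Z$ by $g^*\sigma$.
\end{lemma}
\begin{proof}
Locally, map the Koszul complex $K_\bullet$ of $\sigma$ to a free resolution $P_\bullet$ of $\cO_Z$ of length $r$.
By the mapping cone construction of \cite{PS}, the ideal of $Z'$ is generated by $\sigma$ and the entries of $K_r\to P_r$.
Both complexes remain resolutions after pullback.
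\end{proof}

We use two standard reductions.
First, every quasi-projective variety admits a torsor under a vector bundle with affine total space \cite{Jo}, which we call a \emph{Jouanolou torsor}.
Second, if $X$ is affine, a vector bundle on $Z$ extends to an affine \emph{\'etale neighbourhood}, that is, an \'etale $X'\to X$ which is an isomorphism over $Z$ \cite[Tag~07M5]{St}.
Neither operation changes $\sA_m(Z)$ or, up to a shift, $A_*(Z)$.

\section{Jets of generic links}\label{sec:generic}

We call a subscheme $Z\subset X$ \emph{jet-regular} if it is Cohen--Macaulay of codimension $r$ and, for every $m\ge1$, the jets in $J^{m-1}Z$ centred on $\Sing Z$ have codimension greater than $mr$ in $J^{m-1}X$.
For lci varieties, this is equivalent to having rational singularities \cite{Mu}.
The condition is local and is preserved by smooth pullback.

For jet-regular $Z$, the restriction $\sA_m(Z)\to\sA_m(Z_\reg)$ is bijective.
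We write $[J^{m-1}Z]$ for the class of the closure of $J^{m-1}Z_\reg$.

\begin{lemma}\label{lem:regular}
Let $g\colon X\to Y$ be a morphism.
If $W\subset Y$ and $Z=g^{-1}W$ are both jet-regular, then $g^![J^{m-1}W]=[J^{m-1}Z]$.
\end{lemma}
\begin{proof}
We may assume that $Z$ is smooth.
At $x\in Z$ there are $r$ local equations of $W$ whose pullbacks have independent differentials.
They cut out a smooth germ of codimension $r$ containing $W$, hence equal to $W$.
So $W$ is smooth at $g(x)$ and $g$ is transverse to it.
The induced map on jets is then transverse to $J^{m-1}W$.
\end{proof}

Let $Z\subset X$ be Cohen--Macaulay of codimension $r$, and let $s$ be a column of $n$ generators of its ideal.
Let $F$ be a vector bundle of rank $r$, and let $X^+$ be the total space of $\Hom(\cO_X^n,F)$, with tautological homomorphism $A$.
The section $\sigma=As$ of $F$ is regular.
Indeed, it imposes $r$ independent linear conditions on $A$ over $X\setminus Z$, and the preimage $Z^+$ of $Z$ has codimension $r$.
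The link $Z'\subset X^+$ of $Z^+$ by $\sigma$ is a \emph{generic link} of $Z$.
If $X$ is affine, every section of $F$ vanishing on $Z$ has the form $As$.
By Lemma~\ref{lem:basechange}, every link of $Z$ by a section of $F$ is then the pullback of $Z'$ along a section of $X^+\to X$.

\begin{lemma}\label{lem:generic}
Suppose that $Z$ is jet-regular, and let $V\subset X^+$ be the zero scheme of $\sigma$.
There is a closed subset $B\subset V$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $m$, the jets in $J^{m-1}V$ centred on $B$ have codimension greater than $mr$.
\item At a point of $V\setminus B$, either $V$ is smooth, or there are functions $x,y,w_2,\dots,w_r$ with independent differentials and a frame of $F$ such that
\[ \sigma=(xy,w_2,\dots,w_r),\qquad Z^+=\{x=w=0\},\qquad Z'=\{y=w=0\}. \]
\end{enumerate}
In particular, $Z'$ is jet-regular.
\end{lemma}
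\begin{proof}
Over $Z_\reg$, the differential of $s$ embeds the normal bundle $N$ in $\cO^n$.
Let $B$ consist of all points over $\Sing Z$, and of the points over $Z_\reg$ at which $A|_N$ has corank at least two.

Over $X\setminus Z$, the scheme $V$ is smooth.
Near a point of $Z_\reg$, a change of frame gives $s=(x_1,\dots,x_r,0,\dots,0)$, so only an $r\times r$ block of $A$ matters.
Where this block is invertible, $V=Z^+$ is smooth.
Where it has corank one, row and column operations turn it into $\operatorname{diag}(y,1,\dots,1)$, with $y$ a Schur complement.
This proves (ii).

For (i), stratify $J^{m-1}V$ by the order of vanishing $a\in\{0,\dots,m\}$ of $s(t)$.
For a fixed jet in $X$, the equation $A(t)s(t)\equiv0\pmod{t^m}$ imposes $(m-a)r$ independent linear conditions on $A(t)$.
A jet centred on $B$ has $a\ge1$, and its image in $X$ truncates to a point of $J^{a-1}Z$.
If the centre is in $\Sing Z$, these images have codimension greater than $ar$.
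Otherwise they have codimension at least $ar$.
In the latter case $A(0)|_N$ ranges over all maps $N\to F$ that kill a given nonzero vector if $a<m$, and over all maps if $a=m$.
So having corank at least two is a further nontrivial condition.
In both cases the total codimension exceeds $ar+(m-a)r$.

The last assertion follows because $Z'\subset V$ and $\Sing Z'\subset B$.
\end{proof}

The next proposition is the source of Theorem~\ref{intro:link}.
In it we regard the classes of jet schemes as elements of $A^*(X^+)[z]$, with $[J^{-1}Z^+]=1$.

\begin{proposition}\label{prop:generic}
In the situation of Lemma~\ref{lem:generic},
\[ [J^{m-1}Z']=\sum_{a=0}^m(-1)^a\binom ma[J^{a-1}Z^+]\prod_{k=a}^{m-1}e_k(F). \]
\end{proposition}
\begin{proof}
Let $F^{[m]}$ be the vector bundle on $J^{m-1}X^+$ whose fibre at $\gamma$ is $\Gamma(\gamma^*F)$.
The section $\sigma$ induces a section of $F^{[m]}$ with zero scheme $J^{m-1}V$.
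Over the preimage of $J^{a-1}Z^+$, it takes values in the subbundle $t^aF^{[m]}$, whose Euler class is $\prod_{k=a}^{m-1}e_k(F)$.
Apply the localized Euler class to the flat pullback of $[J^{a-1}Z^+]$, and call the result $\Theta_a\in\sA_m(V)$.
It suffices to prove
\begin{equation}\label{eq:cycles}
 [J^{m-1}Z']=\sum_{a=0}^m(-1)^a\binom ma\Theta_a\quad\text{in }\sA_m(V).
\end{equation}

The stratification in the proof of Lemma~\ref{lem:generic} shows that $J^{m-1}V$ has codimension $mr$.
So \eqref{eq:cycles} is an equality of cycles, and by (i) it can be checked locally away from $B$.
Where $V$ is smooth, it equals either $Z'$ or $Z^+$.
In the first case $\Theta_0=[J^{m-1}Z']$ and the other $\Theta_a$ vanish.
In the second case all $\Theta_a$ are equal, and both sides vanish.

At the remaining points, the cycles are flat pullbacks from the model in (ii).
The coordinates $w_i$ cut transversally, so we may take $r=1$, $X^+=\bbA^2$ and $\sigma=xy$.
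The components of $J^{m-1}V$ are then the linear spaces
\[ \{\operatorname{ord}x\ge b,\ \operatorname{ord}y\ge m-b\},\qquad 0\le b\le m. \]
Let a further torus scale $x$ and $y$ with weights $\xi$ and $\eta$, and write $(\xi)_b=\prod_{k=0}^{b-1}(\xi+kz)$.
The components have equivariant classes $(\xi)_b(\eta)_{m-b}$, which are linearly independent.
Hence \eqref{eq:cycles} is equivalent to
\[ (\eta)_m=\sum_{a=0}^m(-1)^a\binom ma(\xi)_a\,(\xi+\eta+az)_{m-a}. \]
This is the Chu--Vandermonde identity.
\end{proof}

\section{Naive tangencies along locally licci subschemes}\label{sec:class}

In this section we construct the virtual class and define the invariants.
We fix $m\ge1$.

Let $X$ be affine and let $Z\subset X$ be Cohen--Macaulay of codimension $r$.
A \emph{model} of $Z$ is a closed embedding $j\colon X\hookrightarrow Y$ into a smooth affine variety, together with a jet-regular subscheme $W\subset Y$ such that $j^{-1}W=Z$.
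The \emph{class} of the model is $j^![J^{m-1}W]\in\sA_m(Z)$.
An \emph{embedding of models} $(Y,W)\to(\hat Y,\hat W)$ is a closed embedding, compatible with the maps from $X$, under which $\hat W$ pulls back to $W$.
By Lemma~\ref{lem:regular}, the two models then have the same class.

We need one observation about a model.
Let $s$ be a column of generators of $\cI_W$, and let $\sigma\in\cI_W^{\oplus r}$.
Then
\begin{equation}\label{eq:lift}
 \text{if }\sigma|_X=A_0\,s|_X,\text{ then }A_0\text{ extends to a matrix }A\text{ on }Y\text{ with }\sigma=As.
\end{equation}
Indeed, for an arbitrary extension $A$, the entries of $\sigma-As$ lie in $\cI_W\cap\cI_X$.
This ideal equals $\cI_W\cI_X$ because $\Tor_1(\cO_W,\cO_X)=0$.
So $A$ can be corrected by a matrix vanishing on $X$.

\begin{proposition}\label{prop:models}
Let $X$ be affine, and suppose that a chain of free links joins $Z$ to a jet-regular subscheme.
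Then $Z$ has a model, and all its models have the same class.
If $Z$ is locally licci, it has a locally licci model.
\end{proposition}
\begin{proof}
Call a model \emph{central} if it and any other model can be embedded in a common model.
We show that $Z$ has a central model, by induction on the length of the chain.
If $Z$ is jet-regular, $(X,Z)$ is central.

Suppose that $Z$ is linked to $Z'$ by a column of functions $\sigma$, and that $(Y_0,W_0')$ is a central model of $Z'$.
Choose generators $s_0$ of the ideal of $W_0'$, and write $\sigma=A_0\,s_0|_X$.
Let $W_0\subset Y_0^+=Y_0\times\Mat$ be the generic link of $W_0'$, and embed $X$ in $Y_0^+$ by means of $A_0$.
By Lemmas~\ref{lem:basechange} and~\ref{lem:generic}, $(Y_0^+,W_0)$ is a model of $Z$.
It is locally licci if $W_0'$ is.

To see that it is central, let $(Y,W)$ be any model of $Z$.
The same construction, applied to $W$, gives an embedding $X\subset Y\times\Mat$.
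This extends to an embedding of $Y$ as a graph, so we may replace $(Y,W)$ by $(Y\times\Mat,W\times\Mat)$.
After this replacement, $\sigma$ extends to a regular sequence $\tilde\sigma$ on $Y$ which links $W$ to a jet-regular subscheme $W'$.

Now $(Y,W')$ is a model of $Z'$, so it and $(Y_0,W_0')$ embed in a common model $(\hat Y,\hat W')$.
Choose generators $\hat s=(\hat s_0,\hat s_1)$ of the ideal of $\hat W'$, with $\hat s_0$ lifting $s_0$.
Let $\hat W\subset\hat Y^+$ be the corresponding generic link.
Embed $Y_0^+$ in $\hat Y^+$ by $A\mapsto(A,0)$.
By \eqref{eq:lift}, there is a matrix $A$ on $Y$ with
\[ \tilde\sigma=A\,\hat s|_Y,\qquad A|_X=(A_0,0), \]
and we use it to embed $Y$ in $\hat Y^+$.
The two embeddings agree on $X$.
By Lemma~\ref{lem:basechange}, they pull the jet-regular subscheme $\hat W$ back to $W_0$ and to $W$.
\end{proof}

It remains to pass from local chains of links to a global one.
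Call a smooth morphism an \emph{approximation} if it is a composite of torsors under vector bundles and of projections $U\to Y$, where $U\subset Y\times\bbA^N$ is open and its complement has codimension greater than $mr$ in every fibre.
Approximations are stable under base change.
They induce isomorphisms on $\sA_m(Z)$ for every closed subscheme $Z$, including $Z=X$.
This follows from excision and homotopy invariance, since the jets of a torsor under a vector bundle again form such a torsor.

\begin{lemma}\label{lem:approx}
Let $Z\subset X$ be locally licci.
There is an approximation $p\colon X'\to X$, with $X'$ affine, such that a chain of free links joins $p^{-1}Z$ to a jet-regular subscheme.
\end{lemma}
\begin{proof}
Using a Jouanolou torsor, we may assume that $X$ is affine.
Starting from $Z_0=Z$, form successive free generic links $Z_n\subset X_n=X\times\bbA^{N_n}$.
All of them are locally licci.
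Let $B_n$ be the complement of the largest open subset of $X_n$ on which $Z_n$ is jet-regular.
By Lemma~\ref{lem:generic}, $B_{n+1}$ lies in the preimage of $B_n$.

Choose a point $x$ in a component of $B_n$.
Near $x$, a chain of free links, of some length $k$, joins $Z_n$ to the empty scheme.
Applying Lemma~\ref{lem:basechange} $k$ times, we find a section of $X_{n+k}\to X_n$ near $x$ which misses $Z_{n+k}$.
Thus $B_{n+l}$ does not contain the fibre over $x$, for any $l\ge k$.
Doing this for each component, we see that $B_{n+l}$ has larger codimension than $B_n$ for large $l$.

Take $n$ such that $B_n$ is empty or has codimension greater than $mr+\dim X$, and let $X'$ be a Jouanolou torsor over $X_n\setminus B_n$.
\end{proof}

\begin{theorem}\label{thm:class}
There is a unique way to assign a class $[J^{m-1}Z]^\vir\in\sA_m(Z)$ to every locally licci subscheme $Z\subset X$ of codimension $r$ so that the following hold.
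\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Z$ is smooth, the class is the fundamental class.
\item If $Z$ and $g^{-1}Z$ are locally licci of codimension $r$, then
\[ g^![J^{m-1}Z]^\vir=[J^{m-1}(g^{-1}Z)]^\vir. \]
\end{enumerate}
These classes have a further property.
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item If $Z=g^{-1}W$ with $W$ jet-regular, then $[J^{m-1}Z]^\vir=g^![J^{m-1}W]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $p\colon X'\to X$ as in Lemma~\ref{lem:approx}, and a locally licci model $(Y_0,W_0)$ of $p^{-1}Z$.
Define $[J^{m-1}Z]^\vir$ as the unique class whose pullback by $p$ is the class of this model.
Properties (a) and (b) force the virtual class of $W_0$ to be $[J^{m-1}W_0]$, by restriction to the smooth locus.
They therefore force this definition.

We claim that
\begin{equation}\label{eq:any}
 q^![J^{m-1}Z]^\vir=h^![J^{m-1}W]
\end{equation}
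for any approximation $q\colon X''\to X$ and any $h\colon X''\to Y$ such that $q^{-1}Z=h^{-1}W$ with $W\subset Y$ jet-regular.
Let $Y'\to Y$ be a Jouanolou torsor, and let $T$ be a Jouanolou torsor over $X'\times_XX''\times_YY'$.
Since $T\to X'$ is smooth, Proposition~\ref{prop:models} applies to the preimage of $Z$ in $T$.
The graphs $T\subset T\times Y_0$ and $T\subset T\times Y'$ give two models of it.
Their classes are the pullbacks of the two sides of \eqref{eq:any}.
As $T\to X''$ is an approximation, the claim follows.

The claim shows that the definition is independent of all choices.
Taking $q$ to be the identity gives (c), and hence (a).
For (b), given $g\colon X_1\to X$, apply the claim for $g^{-1}Z$ to the approximation $X_1\times_XX'\to X_1$ and its map to $Y_0$.
\end{proof}

Let $\sT_m(Z)\in A_*(Z)[z]$ be the Gysin restriction of $[J^{m-1}Z]^\vir$ to the constant jets $X\subset J^{m-1}X$.
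We use the same symbol for its image in $A^*(X)[z]$.
That image is the class of $[J^{m-1}Z]^\vir$ in $A^*_{\Gm}(J^{m-1}X)$.

Now let $X$ be projective, and put $G=\Aut(\bbC[t]/(t^{m+1}))$.
Taking the jet at the $i$-th marked point defines
\[ \ev_i^m\colon\bcM_{g,n}(X,\beta)\longrightarrow[J^{m-1}X/G]. \]
Since $G$ is an extension of $\Gm$ by a unipotent group, it has the same equivariant Chow groups as $\Gm$, and $z$ pulls back to $\psi_i$.
For locally licci subschemes $Z_1,\dots,Z_n$ of any codimensions, form the refined product
\[ \prod_{i=1}^n(\ev_i^{m_i})^*[J^{m_i-1}Z_i]^\vir\cap[\bcM_{g,n}(X,\beta)]^\vir. \]
It is a cycle class on the closed substack of stable maps along which $\cI_{Z_i}$ vanishes to order at least $m_i$ at the $i$-th marked point.
Its degree is the \emph{Gromov--Witten invariant with naive tangencies}, and by construction
\begin{equation}\label{eq:invariant}
 \langle m_1Z_1,\dots,m_nZ_n\rangle^X_{g,\beta}
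 =\int_{[\bcM_{g,n}(X,\beta)]^\vir}\prod_{i=1}^n\ev_i^*\sT_{m_i}(Z_i)\big|_{z=\psi_i}.
\end{equation}

\begin{corollary}\label{cor:properties}
For lci subschemes, the virtual classes and the invariants agree with those of \cite{JY}.
The invariants \eqref{eq:invariant} are constant when the $Z_i$ vary in flat families of locally licci subschemes over a connected base.
\end{corollary}
\begin{proof}
The class used in \cite{JY} is the virtual class of the derived jet scheme.
It commutes with admissible pullback, because derived jet schemes commute with derived fibre products.
After passing to a Jouanolou torsor and an \'etale neighbourhood, the normal bundle of an lci subscheme $Z$ extends to a bundle $F$.
Lift $F^\vee\to\cI_Z/\cI_Z^2$ to $\cI_Z$ and shrink the neighbourhood.
Then $Z$ is the preimage of the zero section under a section $X\to F$.
So both classes are the pullback of the fundamental class of the jets of the zero section.

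For the second assertion, it suffices to consider a family $\mathcal Z\subset X\times C$ over a smooth connected curve.
It is Cohen--Macaulay of codimension $r$.
At a point of a fibre, lift one after another the regular sequences in a chain of links ending with the empty scheme.
By Lemma~\ref{lem:basechange}, the lifted chain ends with a scheme that misses the point.
Hence $\mathcal Z$ is locally licci.
By (b), the insertions of the fibres are restrictions of the single class $\sT_m(\mathcal Z)$.
\end{proof}

\section{Formulas in terms of descendent classes}\label{sec:formulas}

By \eqref{eq:invariant}, it remains to compute $\sT_m(Z)$.

\begin{theorem}\label{thm:link}
Let $Z,Z'\subset X$ be locally licci, and linked by a regular section $\sigma$ of a vector bundle $F$.
Then, in $A^*(X)[z]$,
\[ \sT_m(Z')=\sum_{a=0}^m(-1)^a\binom ma\,\sT_a(Z)\prod_{k=a}^{m-1}e_k(F). \]
\end{theorem}
\begin{proof}
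This is an identity in $\sA_m(X)$, so we may pass to an approximation.
Thus we assume that $X$ is affine and that $Z$ has a model $(Y,W)$.
Replacing $Y$ by $X\times Y$, we may assume that $F$ extends to $Y$.
Let $W'\subset Y^+$ be a generic link of $W$ formed with $F$.
Writing $\sigma$ in terms of the generators of $\cI_W$ lifts $X\to Y$ to $Y^+$.
The lift pulls $W^+$ back to $Z$ and $W'$ back to $Z'$.
Now pull back the identity of Proposition~\ref{prop:generic}, using Theorem~\ref{thm:class}(c).
\end{proof}

\begin{corollary}\label{cor:chain}
Suppose that $Z=Z_0$, that $Z_{i-1}$ is linked to $Z_i$ by a regular section of $F_i$ for $1\le i\le n$, and that $Z_n$ is lci.
Then
\[ \sT_m(Z)=\sum_{m=a_0\ge a_1\ge\dots\ge a_n\ge0}\sT_{a_n}(Z_n)
 \prod_{i=1}^n\Bigg((-1)^{a_i}\binom{a_{i-1}}{a_i}\prod_{k=a_i}^{a_{i-1}-1}e_k(F_i)\Bigg), \]
where $\sT_a(Z_n)$ is given by \eqref{eq:JY} for $a\ge1$. \qed
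\end{corollary}

\begin{remark}\label{rem:even}
Two subschemes that are freely linked to the same one have the same insertion.
Hence, for any locally licci $Z$, the insertion $\sT_m(Z)$ corresponds to the class of the closure of $J^{m-1}(Z_n)_\reg$, where $Z_n$ is the generic link in the proof of Lemma~\ref{lem:approx} and $n$ is even and large.
\end{remark}

The two leading coefficients in $z$ depend only on the Chern character.
For curves, there are no others.

\begin{proposition}\label{prop:curves}
Let $Z$ be locally licci of codimension $r$, and let $m\ge2$.
Modulo classes of codimension at least $r+2$ in $X$,
\[ \sT_m(Z)=\big((m-1)!\,z^{m-1}\big)^r\bigg([Z]-\frac2z\,\ch_{r+1}(\cO_Z)\sum_{k=1}^{m-1}\frac1k\bigg). \]
\end{proposition}
\begin{proof}
Both sides commute with admissible pullback.
Using an approximation and a model, we may assume that $Z$ is jet-regular.
At a singular point, the Zariski tangent space of $Z$ has codimension at most $r-1$.
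So the condition on $J^1Z$ forces $\Sing Z$ to have codimension at least $r+2$, and we may remove it.
For smooth $Z$, expand \eqref{eq:JY} and use $\iota_*c_1(N_{Z/X})=-2\ch_{r+1}(\cO_Z)$.
\end{proof}

We turn to the closed formulas.
Put
\[ R(u)=\sum_{j\ge0}c_j(\cI_Z)\,u^{1-j}. \]
If $Z$ is Gorenstein, let $\kappa$ be the first Chern class of the line bundle $\omega_Z\otimes\omega_X^{-1}$ on $Z$.
The localized Chern character of $\cO_Z$ \cite[Chapter~18]{Fu} lifts each $c_j(\cI_Z)$ with $j>0$ to a class supported on $Z$.
Thus a monomial in $\kappa$ and these Chern classes, in which some Chern class occurs, defines an element of $A_*(Z)$, and hence of $A^*(X)$.
We write $\Res$ for the coefficient of $(u_1\cdots u_m)^{-1}$ in the expansion for $|z|,|\kappa|\ll|u_1|\ll\dots\ll|u_m|$.

\begin{theorem}\label{thm:closed}
If $Z\subset X$ is Cohen--Macaulay of codimension two, then
\begin{equation}\label{eq:two}
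 \sT_m(Z)=\Res\prod_{i=1}^mR(u_i)\prod_{i<j}\frac{u_j-u_i}{u_j-u_i-z}.
\end{equation}
If $Z\subset X$ is Gorenstein of codimension three, then
\begin{equation}\label{eq:three}
\begin{split}
 \sT_m(Z)=\Res\ &\prod_{i=1}^m\frac{(2u_i-\kappa)\big(\kappa+(m-1)z-u_i\big)}{4(u_i-\kappa)}\,R(u_i)\\
 &\times\prod_{i<j}\frac{(u_j-u_i)(u_i+u_j-\kappa+z)}{(u_j-u_i-z)(u_i+u_j-\kappa)}.
\end{split}
\end{equation}
Every monomial on the right of \eqref{eq:three} contains some $c_j(\cI_Z)$ with $j>0$.
\end{theorem}

We first treat generic matrices, equivariantly for their symmetry groups.
In the next two lemmas $W\subset M$ is a cone in a vector space, $d_m=m(\dim M-r)$, and $\sT_m$ is the equivariant class of $[J^{m-1}W]$.
The inductions start from $\sT_0=1$, with $J^{-1}W=J^{-1}M$ a point.

\begin{lemma}\label{lem:det}
Let $M=\Hom(E,F)$ with $\dim E=n$ and $\dim F=n+1$, and let $W$ be defined by the maximal minors.
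Then $W$ is jet-regular.
Its class $\sT_m$ is given by \eqref{eq:two} with $R(u)=\prod_a(u+y_a)/\prod_i(u+x_i)$, where $x_i$ and $y_a$ are the Chern roots of $E$ and $F$.
\end{lemma}
\begin{proof}
Consider the homogeneous fibration over $\PP(E)$ given by
\[ \Sigma=\{(l,A)\in\PP(E)\times J^{m-1}W : A(0)\,l=0\}. \]
Let $l$ be the $i$-th coordinate line.
If $A(0)l=0$, divide the $i$-th column of $A$ by $t$ to obtain $A'\in J^{m-2}M$.
This divides each maximal minor by $t$.
So the fibre of $\Sigma$ is the preimage of $J^{m-2}W$ under the linear surjection $A\mapsto A'$, which is defined on a subspace of codimension $n+1$.
By induction, $\dim\Sigma=d_m$.

The projection $\Sigma\to J^{m-1}W$ is an isomorphism over the jets centred at matrices of corank one, which form the smooth locus of $W$.
All its other fibres have positive dimension.
This proves jet-regularity, and shows that the top-dimensional cycle of $\Sigma$ pushes forward to $[J^{m-1}W]$.

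The coefficient of $t^k$ in $A_{ai}$ has weight $y_a-x_i+kz$, so passing to $A'$ replaces $x_i$ by $x_i-z$.
Localization on $\PP(E)$ gives
\[ \sT_m=\sum_{i=1}^n\frac{\prod_a(y_a-x_i)}{\prod_{j\ne i}(x_j-x_i)}\ \sT_{m-1}\big|_{x_i\mapsto x_i-z}. \]
The fraction is the residue of $R(u_1)$ at $u_1=-x_i$.
At this point, the substitution multiplies $R(u)$ by $(u-u_1)/(u-u_1-z)$.
The expansion of that factor at $u=\infty$ has coefficients polynomial in $u_1$.
Hence the sum of the residues is the coefficient of $u_1^{-1}$ at infinity, and \eqref{eq:two} follows by induction.
\end{proof}

\begin{lemma}\label{lem:pf}
Let $M$ be the space of alternating matrices of odd size $n$, and let $W$ be defined by the submaximal Pfaffians.
Let a torus act so that the entry $A_{ij}$ has weight $w_i+w_j$.
Then $W$ is jet-regular, and $\sT_m$ is given by \eqref{eq:three}.
\end{lemma}
\begin{proof}
Put $S=\sum_i w_i$.
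Let $p(A)$ be the vector of signed submaximal Pfaffians, so that $p_i$ has weight $S-w_i$.
Inside $\PP^{n-1}\times J^{m-1}M$, consider
\[ \Sigma^+=\{A(0)\,l=0,\ p(A)\in t^{m-1}l\}\ \supset\ \Sigma=\{A(0)\,l=0,\ p(A)=0\}. \]
Over the $i$-th coordinate line, divide the $i$-th row and column by $t$ to obtain $A'\in J^{m-2}M$.
This leaves $p_i$ unchanged and divides the other $p_j$ by $t$.
So the fibre of $\Sigma^+$ is the preimage of $J^{m-2}W$ under a linear surjection, defined on a subspace of codimension $n-1$.
By induction, $\dim\Sigma^+=d_m+3$.
The matrices in $\Sing W$ have corank at least five.
Over jets centred there, the fibres of $\Sigma\to J^{m-1}W$ have dimension at least four.
Hence $W$ is jet-regular.

Over the jets centred at matrices of corank three, $\Sigma$ is a $\PP^2$-bundle, and so is smooth of dimension $d_m+2$.
Along it, $\Sigma^+$ is smooth of dimension $d_m+3$.
This is clear for $m=1$, and for $m\ge2$ it holds because $A'(0)$ has corank at most three.
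Moreover, $\Sigma$ is cut out of $\Sigma^+$ by a section of a line bundle, namely the coefficient of $t^{m-1}$ in $p(A)$.
Its localized Euler class, multiplied by the square of a hyperplane class, therefore pushes forward to $[J^{m-1}W]$.
Localization on $\PP^{n-1}$ gives
\begin{equation}\label{eq:pfrec}
 \sT_m=\sum_{i=1}^n w_i^2\big(S-w_i+(m-1)z\big)\prod_{j\ne i}\frac{w_i+w_j}{w_i-w_j}\ \sT_{m-1}\big|_{w_i\mapsto w_i+z}.
\end{equation}

Put $Q(v)=\prod_j(v+w_j)/(v-w_j)$.
Its residue at $w_i$ is $2w_i$ times the product in \eqref{eq:pfrec}.
We argue as in Lemma~\ref{lem:det}, noting that the substitution also replaces $S$ by $S+z$, and obtain
\[ \sT_m=\Res\prod_{i=1}^m\frac{v_i\big(S+(m-1)z-v_i\big)}2\,Q(v_i)
 \prod_{i<j}\frac{(v_j-v_i)(v_j+v_i+z)}{(v_j-v_i-z)(v_j+v_i)}. \]
The three terms of the Buchsbaum--Eisenbud resolution \cite{BE} of $\cI_W$ have Chern roots $w_i-S$, then $-w_i-S$, then $-2S$.
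Hence $\kappa=2S$ and $R(v+S)=(v-S)Q(v)$.
Setting $u_i=v_i+S$ gives \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $n=1$ in Lemma~\ref{lem:pf}.
Then $W$ is empty, $R(u)=u$, and $\kappa=2w_1$ is a free variable.
This proves the last assertion.

We next make a general remark.
Let a linear algebraic group $H$ act on a smooth variety $M$, preserving a jet-regular subvariety $W$.
For a principal $H$-bundle $P\to X$, the subvariety $W_P=P\times^HW$ of $P\times^HM$ is jet-regular.
The map $J^{m-1}W_P\to J^{m-1}X$ is a locally trivial fibration, and its restriction to the constant jets is $P\times^HJ^{m-1}W$.
So the class in $A_*(W_P)[z]$ defined by $[J^{m-1}W_P]$ is induced by the corresponding class in $A_*^H(W)[z]$.
By Theorem~\ref{thm:class}(c), this computes $\sT_m(Z)$ whenever $Z$ is the preimage of $W_P$ under a section.

In codimension two, there is a locally free resolution $0\to E\to F\to\cI_Z\to0$.
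By the Hilbert--Burch theorem, $Z$ is defined by the maximal minors of $E\to F$.
Since $c(\cI_Z)=c(F)/c(E)$, Lemma~\ref{lem:det} gives \eqref{eq:two}.

In codimension three, we prove \eqref{eq:three} in $A_*(Z)[z]$.
Passing to a Jouanolou torsor and an \'etale neighbourhood, we may assume that $X$ is affine and that $\omega_Z\otimes\omega_X^{-1}$ extends to $X$.
Then $Z$ is strongly subcanonical in the sense of \cite{EPW}, because the remaining obstruction lies in $H^3$ of a line bundle on $X$.
The structure theorem of \cite{EPW} provides a vector bundle with a nondegenerate quadratic form, with values in a line bundle, and two Lagrangian subbundles whose fibres meet in odd dimension.
The scheme $Z$ is the locus where this dimension is at least three, with the scheme structure given locally by Pfaffians.

Thus the general remark applies with the following data.
The group $H$ is the stabilizer of a Lagrangian $\Lambda_0$ in a group of orthogonal similitudes.
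The variety $M$ consists of the Lagrangians meeting $\Lambda_0$ in odd dimension, and $W$ is the Schubert variety where that dimension is at least three.

Let $\Lambda\in M$ be fixed by a maximal torus $T\subset H$.
It has an invariant neighbourhood consisting of the alternating forms on $\Lambda$.
There $W$ is defined by the submaximal Pfaffians of the restriction of the form to $\Lambda\cap\Lambda_0$.
By Lemma~\ref{lem:pf}, $W$ is jet-regular, and the two sides of \eqref{eq:three} have the same restriction to each $\Lambda$.
Since $W$ is a union of Bruhat cells, the maps
\[ A_*^H(W)\longrightarrow A_*^T(W)\longrightarrow A_T^*(M)\longrightarrow\bigoplus_\Lambda A_T^*(\pt) \]
are injective.
So \eqref{eq:three} holds in $A_*^H(W)[z]$.
Its right-hand side commutes with admissible pullback, and the theorem follows.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

From now on $H$ denotes the hyperplane class of a projective space.

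\subsection{Codimension two}

With $c_j=c_j(\cI_Z)$, so that $c_1=0$ and $c_2=[Z]$, formula \eqref{eq:two} gives
\begin{align*}
 \sT_2(Z)&=c_2^2+c_3z+c_2z^2,\\
 \sT_3(Z)&=c_2^3+3c_2c_3z+(5c_2^2+2c_4)z^2+6c_3z^3+4c_2z^4.
\end{align*}

\begin{example}
Let $Z\subset\PP^3$ be any curve without embedded or isolated points, of degree $d$ and arithmetic genus $p$.
By Proposition~\ref{prop:curves} and Riemann--Roch,
\[ \sT_m(Z)=(m-1)!^2\bigg(dH^2z^{2m-2}+(4d+2p-2)H^3z^{2m-3}\sum_{k=1}^{m-1}\frac1k\bigg). \]
\end{example}

\begin{example}\label{ex:scroll}
Let $Z\subset\PP^N$, $N\ge6$, be defined by the maximal minors of a general $2\times3$ matrix of linear forms.
It is not lci where all the entries vanish.
We have $c(\cI_Z)=(1-2H)^3/(1-3H)^2=1+3H^2+10H^3+\cdots$, so
\[ \sT_2(Z)=9H^4+10H^3z+3H^2z^2. \]
On the other hand, two quadrics link $Z$ to a linear space.
Theorem~\ref{thm:link} gives the same answer in the form $4H^2(2H+z)^2-2H^2(2H+z)^2+H^2(H+z)^2$.
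\end{example}

\subsection{Codimension three}

Let $Z\subset\PP^N$ be defined by the submaximal Pfaffians of a general alternating $5\times5$ matrix of linear forms.
It is not lci for $N\ge10$.
Formula \eqref{eq:three}, with $\kappa=5H$, gives
\[ \sT_2(Z)=25H^6+43H^5z+25H^4z^2+5H^3z^3. \]
Three of the Pfaffians link $Z$ to a hyperplane section of the variety in Example~\ref{ex:scroll}.
Accordingly, the same polynomial equals
\[ (8-2\cdot3)H^3(2H+z)^3+H(H+z)(9H^4+10H^3z+3H^2z^2). \]

\subsection{Failure in higher codimension}

We use two classical cones, each with two different smoothings.
The first is Pinkham's example \cite{Pi}.

\begin{theorem}\label{thm:sharp}
Let $d=2$ and $r\ge3$, or let $d=3$ and $r\ge4$.
Put $N=d+r$, and let $L\subset\PP^N$ be a linear subspace of codimension $2d$.
There is a normal Cohen--Macaulay subvariety $Z_0\subset\PP^N$ of dimension $d$, Gorenstein if $d=3$, which is a flat limit of projective transforms of each of two smooth subvarieties $Z_1$ and $Z_2$, and
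\[ \langle2Z_1,L\rangle^{\PP^N}_{0,1}-\langle2Z_2,L\rangle^{\PP^N}_{0,1}=2. \]
Hence the invariants of \cite{JY} have no extension, constant in flat families, to all Cohen--Macaulay subvarieties of any fixed codimension $r\ge3$, or to all Gorenstein subvarieties of any fixed codimension $r\ge4$.
\end{theorem}
\begin{proof}
For $d=2$, let $Z_1$ be the Veronese surface and $Z_2$ a smooth quartic rational normal scroll in $\PP^5\subset\PP^N$.
For $d=3$, let $Z_1$ be the flag threefold and $Z_2=(\PP^1)^3$, embedded as sextics in $\PP^7\subset\PP^N$.
In each case, $Z_1$ and $Z_2$ have projectively equivalent smooth hyperplane sections: the rational normal quartic, or the sextic del Pezzo surface.
All four varieties are arithmetically Cohen--Macaulay.
So rescaling the equation of the hyperplane degenerates each of them flatly to the cone $Z_0$ over this section.
The cone is normal and Cohen--Macaulay, and it is Gorenstein in the del Pezzo case.

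By \eqref{eq:JY}, $\sT_2(Z_i)=\sum_jz^{r-j}\iota_*c_j(N_i)$, where $c(N_i)=(1+H)^{N+1}/c(T_{Z_i})$.
Both surfaces have $H^2=4$ and $HK=-6$, while $K^2-c_2$ equals $6$ for $Z_1$ and $4$ for $Z_2$.
Both threefolds have $K=-2H$, $H^3=6$ and $Hc_2=12$, while $c_3$ equals $6$ for $Z_1$ and $8$ for $Z_2$.
In either case,
\[ \sT_2(Z_1)-\sT_2(Z_2)=2z^{r-d}[\pt]. \]
The fibre of $\ev_1\colon\bcM_{0,2}(\PP^N,1)\to\PP^N$ over a point is the blowup of $\PP^N$ at that point, with $\ev_2$ as the blowdown.
If $E$ is the exceptional divisor, then $\psi_1=(H-E)+E=H$ on this fibre.
The difference of the invariants is therefore $2\int H^{r-d}H^{2d}=2$.
\end{proof}

\begin{remark}
The varieties $Z_1$ and $Z_2$ have the same degree, and even the same Hilbert polynomial.
So the assertion in \cite[Section~5]{JY} that a naive tangency condition depends only on the cohomology class of $Z$, which is correct for divisors, does not hold in general.
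Formula \eqref{eq:JY} is not affected.
\end{remark}

\begin{remark}
Theorem~\ref{thm:class} also fails to extend to arbitrary one-dimensional subschemes of $\PP^3$.
Two skew lines have a flat limit in common with the disjoint union of a conic and a point.
The jets of the point support no class of codimension $2m$.
But the coefficient of $H^3z$ in $\sT_2$ is $4$ for the lines and $6$ for the conic.
We do not know whether the theorem extends to all subschemes of pure codimension two without embedded components.
\end{remark}

\end{document}
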